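\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hq}{/\!\!/}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\oB}{\overline{B}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal periodicity for stable moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
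We show that the stable cohomology of moduli spaces of closed simply-connected
$2n$-manifolds with tangential structure, $2n>4$, is periodic under connected sum
with $S^n\times S^n$ when the coefficients are finite. In degree $i\geq2$ with
$\bZ/p^s$-coefficients the period divides $p^{s+\lfloor\log_p(i/2)\rfloor}$, and
this is optimal for all $n$, $p$, $s$ and $i$. For manifolds with a non-zero
characteristic number we also obtain periodicity with integer coefficients.
\end{abstract}
\maketitle

\section{Introduction}

By Harer's theorem \cite{Harer}, each cohomology group of the moduli space of closed
Riemann surfaces stabilises as the genus grows. For closed manifolds of dimension
$2n>4$, with $S^n\times S^n$ in the role of the torus, the corresponding statement is
false. Galatius and Randal-Williams \cite{GRW} found a substitute: with $p$-local
coefficients, the cohomology in the stable range sees the number of summands
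$S^n\times S^n$ only through the $p$-adic valuation of the Euler characteristic. This
leaves infinitely many possibilities at each prime. We prove that with finite
coefficients the valuation stops mattering once it reaches an explicit threshold, so
that the cohomology is periodic. We also construct examples showing that every
valuation below the threshold does matter.

\subsection{Comparing moduli spaces with finite coefficients}

We work in the setting of \cite{GRW}. Manifolds are smooth, and are closed and
connected unless we say otherwise. Fix a space $\Lambda$ with an action of
$\GL_{2n+1}(\bR)$. A $\Lambda$-structure on a $2n$-manifold $W$ is an equivariant map
$\lambda\colon\Fr(\varepsilon^1\oplus TW)\to\Lambda$, and $\cM^\Lambda(W,\lambda)$ is
the classifying space for smooth bundles with a fibrewise $\Lambda$-structure and
fibre $(W,\lambda)$. For $\Lambda=*$ it is $B\Diff(W)$, and for $\Lambda=\{\pm1\}$
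with the orientation action it is $B\Diff^+(W)$. The standard stable framing of
$S^n\times S^n=\partial(S^n\times D^{n+1})$ gives a $\Lambda$-structure on
$W_g=W\#g(S^n\times S^n)$, which we omit from the notation. We call $(W,\lambda)$ and
$(W',\lambda')$ \emph{stably $\Lambda$-diffeomorphic} if some $W_g$ and $W'_{g'}$ are
diffeomorphic, compatibly with the structures up to homotopy.

Write $\chi=\chi(W)$ and $\chi'=\chi(W')$. Let us say that $(W,\lambda)$ and
$(W',\lambda')$ form an \emph{$i$-stable pair} if
\begin{enumerate}[(i)]
\item they are simply-connected, of dimension $2n>4$, and stably
$\Lambda$-diffeomorphic, and
\item $(-1)^n\chi$ and $(-1)^n\chi'$ are at least $4i+6+\min(-1)^n\chi(W'')$, where
$W''$ ranges over their stable $\Lambda$-diffeomorphism class.
\end{enumerate}
The main theorem of \cite{GRW} says that for such a pair and an abelian group $A$
there is an isomorphism
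\begin{equation}\label{eq:iso}
H^i(\cM^\Lambda(W,\lambda);A)\cong H^i(\cM^\Lambda(W',\lambda');A),
\end{equation}
provided that $\chi$ and $\chi'$ are non-zero and $v_p(\chi)=v_p(\chi')$ for every
prime $p$ which does not act invertibly on $A$.

To state our improvement, let $s_p(A)$ be the least $s\geq0$ such that $p$ acts
invertibly on $p^sA$, or $\infty$ if there is no such $s$. For instance
$s_p(\bZ/m)=v_p(m)$, where $v_p(0)=\infty$. For $i\geq2$ put
\[
N_p(i,A)=\begin{cases}
0&\text{if }s_p(A)=0,\\
s_p(A)+\lfloor\log_p(i/2)\rfloor+v_p(2)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $i\geq2$, let $(W,\lambda)$ and $(W',\lambda')$ be an $i$-stable pair, and let $A$
be an abelian group. Suppose that $\chi\chi'\neq0$ or that $A$ is torsion. If
\begin{equation}\label{eq:condition}
\min\{v_p(\chi),N_p(i,A)\}=\min\{v_p(\chi'),N_p(i,A)\}\quad\text{for all primes }p,
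\end{equation}
then there is an isomorphism \eqref{eq:iso}.
\end{theorem}

For $i\leq1$ the proof shows that no condition on $\chi$, $\chi'$ or $A$ is needed.
The hypothesis of \cite{GRW} is what \eqref{eq:condition} becomes when every non-zero
$N_p(i,A)$ is replaced by $\infty$, and we use their theorem at the primes where the
two valuations agree. Unlike their hypothesis, \eqref{eq:condition} follows from a
congruence between $\chi$ and $\chi'$ when $A$ has finite exponent.

\begin{corollary}\label{cor:period}
Let $(W,\lambda)$ be simply-connected of dimension $2n>4$, let $i\geq2$, and let
$mA=0$ for some $m\geq1$. In the stable range, the sequence
$g\mapsto H^i(\cM^\Lambda(W_g);A)$ is periodic with period dividing
\[
m\cdot\prod_{p\mid m}p^{\lfloor\log_p(i/2)\rfloor}.
\]
\end{corollary}

With $\bF_p$-coefficients this number is the smallest power of $p$ exceeding $i/2$.

Our second result is a converse. Note that $\chi\equiv\chi'$ mod $2$, so the $2$-adic
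valuations can differ only when both are positive.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$, $i\geq2$ and $A=\bZ/p^s$ with $s\geq1$. Let $v_p(2)\leq v<v'$ be
integers with $v<N_p(i,A)$. Then there are a $\GL_{2n+1}(\bR)$-space $\Lambda$ and a
simply-connected $2n$-dimensional $\Lambda$-manifold $W$, of even Euler
characteristic, such that
\[
H^i(\cM^\Lambda(W_g);A)\not\cong H^i(\cM^\Lambda(W_{g'});A)
\]
for all large $g$ and $g'$ with $v_p(\chi(W_g))=v$ and $v_p(\chi(W_{g'}))=v'$.
\end{theorem}

So for $A=\bZ/p^s$, in every degree $i\geq2$ and every dimension $2n>4$, condition
\eqref{eq:condition} is exactly the condition on the two valuations which guarantees
an isomorphism of abstract groups. In particular, for $A=\bZ/m$ the number in
Corollary~\ref{cor:period} is the least period valid for all $\Lambda$ and $W$. Our
examples use a non-trivial $\Lambda$, and we do not know whether this period is
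attained when $\Lambda=*$.

For $A=\bZ$, condition \eqref{eq:condition} forces $\chi=\pm\chi'$. Much more holds if
$W$ has a non-zero \emph{characteristic number}, by which we mean an integer
$\int_W\lambda^*\kappa$ with
$\kappa\in H^{2n}(\Lambda\hq\GL_{2n+1}(\bR);\bZ^{w_1})$. Let
$e_i=\prod_{j=1}^i|\pi_j(\bS)|$, where $\bS$ is the sphere spectrum.

\begin{theorem}\label{thm:char}
Let $(W,\lambda)$ and $(W',\lambda')$ be an $i$-stable pair and let $\mu\neq0$ be a
characteristic number of $(W,\lambda)$. There is an isomorphism \eqref{eq:iso} if
\begin{enumerate}[(i)]
\item $\mu$ acts invertibly on $A$, or
\item $A$ is arbitrary and $\chi\equiv\chi'$ mod $2\mu e_i$.
\end{enumerate}
\end{theorem}

For example, if the simply-connected oriented manifold $W^{2n}$, $2n>4$, has non-zero
signature, then $g\mapsto H^i(B\Diff^+(W_g);\bZ)$ is eventually periodic. If the
Pontryagin numbers of $W$ have greatest common divisor $1$ then this sequence is
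eventually constant. That is so for $W=\mathbb{HP}^2$, where $p_1^2=4$ and $p_2=7$. We
make no claim that the modulus in (ii) is optimal.

\subsection{Translations of infinite loop spaces}

In the stable range the two moduli spaces have the homology of two path components of
a Borel construction $(\Omega^\infty E)\hq G$. The components of $\Omega^\infty E$ are
equivalent to each other by translation, but translation is not equivariant. In
\cite{GRW} this difficulty is met by equivariant operations which multiply the Euler
characteristic by an integer. We show instead that translation by a sufficiently
$p$-divisible class can be made equivariant on chains, in a range of degrees.

\begin{theorem}\label{thm:translate}
Let a group-like topological monoid $G$ act on a spectrum $E$, and for $x\in\pi_0E$
let $X_x$ be the corresponding path component of $(\Omega^\infty E)\hq G$. Let
$c\geq1$, let $F$ be a $(c-1)$-connected $G$-space, and let $F\to\Omega^\infty E$ be
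an equivariant map with image in the component $a\in\pi_0E$. Let $r\geq0$ and
$s\geq1$. If $p^sA=0$ and $p^{r+s-1}$ divides $k$, then
\[
H^i(X_x;A)\cong H^i(X_{x+ka};A)\quad\text{for }i<cp^r,
\]
and similarly in homology. For $i<c$ this holds for all $k$ and all $A$.
\end{theorem}

Any $\pi_0G$-invariant class $a$ is allowed with $c=1$, by taking $F$ to be the whole
component. In our application $c=2$, which accounts for the term $i/2$.

Periodicity of this kind is known for unordered configuration spaces of closed
manifolds, by work of Nagpal \cite{Nagpal}, Cantero--Palmer \cite{CP} and
Kupers--Miller \cite{KM}. In that case the mod $p$ period divides $p$ in every degree
\cite{KM}, which by Theorem~\ref{thm:sharp} fails here. Nagpal--Snowden \cite{NS}
proved sharp bounds on the period for the cohomology of symmetric groups with
coefficients in an FI-module, and Gu\`es \cite{Gues} deduced periods linear in the
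degree for spaces of disconnected submanifolds. From \cite{KM} we take the idea that
an obstruction which is a derivation vanishes on $p$th powers, and the idea of
comparing homology groups by counting their elements. Krannich \cite{Krannich}
compared components of $(\Omega^\infty E)\hq G$ which differ by an exotic sphere, after
inverting its order.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by recording what we need from \cite{GRW}. Given an $i$-stable pair, factor
$\lambda$ equivariantly as
\[
\Fr(\varepsilon^1\oplus TW)\xrightarrow{\ \rho\ }\oT
\xrightarrow{\ \overline u\ }\Lambda,
\]
with $\rho$ an $n$-connected cofibration and $\overline u$ an $n$-co-connected
fibration. Let $G$ be the monoid of equivariant self-equivalences of $\oT$ over
$\Lambda$, and put $\oB=\oT\hq\GL_{2n+1}(\bR)$. As $W\to\oB$ is $n$-connected, $\oB$
is simply-connected. Let $\Theta$ be $\oT$ regarded as a $\GL_{2n}(\bR)$-space. Write
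$MT\Theta$ and $MT\oT$ for the Thom spectra of the inverses of the canonical bundles
over $\Theta\hq\GL_{2n}(\bR)$ and $\oB$. The Euler class defines a $G$-invariant
homomorphism $\pi_0MT\Theta\to\bZ$, which sends the class of a manifold to its Euler
characteristic. We use the following three facts.
\begin{enumerate}[(A)]
\item There is a $G$-equivariant cofibre sequence
\[
\Sigma^\infty\oB_+\xrightarrow{\ \iota\ }MT\Theta\lra\Sigma MT\oT,
\]
where $\iota$ is the pre-transfer of the $S^{2n}$-bundle
$\Theta\hq\GL_{2n}(\bR)\to\oB$. The image $a\in\pi_0MT\Theta$ of
$1\in\pi_0\Sigma^\infty\oB_+=\bZ$ has Euler characteristic $2$. See
\cite[Section 3]{GRW}.
\item There is an $n$-connected lift $\rho'$ of $\lambda'$ such that $[W,\rho]$ and
$[W',\rho']$ have the same image in $\pi_{-1}MT\oT$. See \cite[Section 2]{GRW}.
\item There are maps from $\cM^\Lambda(W,\lambda)$ and $\cM^\Lambda(W',\lambda')$ to
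the components of $[W,\rho]$ and $[W',\rho']$ in $(\Omega^\infty MT\Theta)\hq G$ which
induce isomorphisms on integral homology in degrees $\leq i$. This is
\cite[Corollary 1.9]{GRWII}, in the form given in \cite[Section 2]{GRW}.
\end{enumerate}
By (A) and (B),
\begin{equation}\label{eq:k}
[W',\rho']=[W,\rho]+ka,\qquad k=(\chi'-\chi)/2.
\end{equation}
Apply Theorem~\ref{thm:translate} to the map $\oB\to\Omega^\infty MT\Theta$ adjoint to
$\iota$, with $c=2$. For $i\leq1$ it gives \eqref{eq:iso} unconditionally, by (C). For
$i\geq2$, taking $r=\lfloor\log_p(i/2)\rfloor+1$, it gives \eqref{eq:iso} whenever
\begin{equation}\label{eq:periodic}
p^sA=0\quad\text{and}\quad v_p(k)\geq s+\lfloor\log_p(i/2)\rfloor.
\end{equation}

Now assume the hypotheses of Theorem~\ref{thm:main}. If $\chi=\chi'$ we are done by
\eqref{eq:k} and (C), so suppose not. Let $S$ be the set of primes with $s_p(A)>0$ and
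$v_p(\chi)\neq v_p(\chi')$. For $p\in S$, condition \eqref{eq:condition} says that
$N_p(i,A)$ is finite and that $p^{N_p(i,A)}$ divides both $\chi$ and $\chi'$. In
particular $S$ is finite.

If $p$ acts invertibly on $p^sA$, then $A$ is the direct sum of $p^sA$ and the
subgroup $A[p^s]$ annihilated by $p^s$. Hence
\[
A=A'\oplus\bigoplus_{p\in S}A[p^{s_p(A)}],
\]
where every prime with $v_p(\chi)\neq v_p(\chi')$ acts invertibly on $A'$. For
$p\in S$ we have $v_p(k)\geq N_p(i,A)-v_p(2)$, so \eqref{eq:periodic} applies to the
summand $A[p^{s_p(A)}]$. If $\chi\chi'\neq0$ then \cite[Theorem 1.1]{GRW} applies to
$A'$. Otherwise exactly one of $\chi$ and $\chi'$ is zero, so every prime acts
invertibly on the torsion group $A'$, and $A'=0$. This proves Theorem~\ref{thm:main}.

Corollary~\ref{cor:period} follows because
$\chi(W_{g+1})=\chi(W_g)+2(-1)^n$.\qed

\section{Proof of Theorems \ref{thm:translate} and \ref{thm:char}}

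Informally, a homotopy fixed point of $G$ in the degree $k$ component $Q_k$ of
$Q(F_+)=\Omega^\infty\Sigma^\infty F_+$ would give an equivariant translation by $ka$.
Such a fixed point need not exist. For a statement about homology it is enough to have
one in the chains on $Q_k$, over a skeleton of $BG$. We construct it by repeatedly
taking $p$th powers, which can be used in two ways: to multiply the dimension of the
skeleton by $p$, or to pass from $\bZ/p^s$ to $\bZ/p^{s+1}$.

Let $Z$ be a CW complex with skeleta $Z^{(b)}$. A \emph{family} over $Z$ is a functor
from the $\infty$-groupoid $Z$ to spaces, to spectra, or to the derived
$\infty$-category of a commutative ring $R$. All constructions on families are
fibrewise and derived. A family of spaces $T$ amounts to a fibration $\int T\to Z$. It
has a family of chain complexes $R[T]$, with an augmentation $R[T]\to R$ and with
colimit $C_*(\int T;R)$.

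For a family $M$ of spectra or complexes, write $\Gamma(Z;M)$ for its limit and
$H_*(Z;M)$ for the homotopy groups of its colimit. A \emph{section} of $M$ is an
element of $\pi_0\Gamma(Z;M)$. We call $M$ \emph{$b$-connective} if its homotopy
groups vanish in degrees $<b$. The skeletal filtration shows:
\begin{equation}\label{eq:conn}
\text{if $M$ is $b$-connective then $\Gamma(Z^{(d)};M)$ is $(b-d)$-connective.}
\end{equation}

An \emph{$R$-section} of a family of spaces $T$ is a section of $R[T]$ whose
augmentation is $1\in H^0(Z;R)$. An actual section of $T$ determines one, and maps of
families send $R$-sections to $R$-sections.

Fix a family $F$ of connected spaces, and let $Q_k$ be the family of degree $k$
components of $Q(F_+)$. The zero section and the maps $+\colon Q_k\times Q_l\to
Q_{k+l}$ and $-\colon Q_k\to Q_{-k}$ show that the integers $k$ for which $Q_k$ has an
$R$-section form a subgroup of $\bZ$.

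\begin{lemma}\label{lem:translate}
Let $\alpha\colon Q_k\times T\to T'$ be a map of families of spaces such that, in each
fibre, $\alpha(y,-)$ is an equivalence for all $y\in Q_k$. An $R$-section of $Q_k$
over $Z^{(b)}$ determines an equivalence $R[T]\simeq R[T']$ over $Z^{(b)}$, commuting
with the augmentations up to homotopy. Consequently $\int T$ and $\int T'$ have
isomorphic homology and cohomology in degrees $<b$, with coefficients in any
$R$-module.
\end{lemma}

\begin{proof}
An $R$-section $\sigma$ gives a map
\[
R[T]\xrightarrow{\ \sigma\otimes1\ }R[Q_k]\otimes R[T]
\xrightarrow{\ \alpha\ }R[T']
\]
over $Z^{(b)}$, which respects augmentations because $\sigma$ has augmentation $1$.
The fibres of $Q_k$ are connected, so in each fibre $\sigma$ is homologous to a point
$y$, and the map is homotopic to the equivalence induced by $\alpha(y,-)$. Taking
colimits gives an equivalence between the $R$-chains of the total spaces restricted to
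$Z^{(b)}$. The inclusions of these restrictions into $\int T$ and $\int T'$ are
$b$-connected.
\end{proof}

The next lemma is responsible for the logarithm in our bound. It may be viewed as a
fibrewise form of the additivity of the Dyer--Lashof operation $Q^0$. The proof is the
standard argument for the exactness of the Tate power functor, cf.\
\cite[Section III.1]{NikSch}.

\begin{lemma}\label{lem:frob}
Let $b\geq1$. If a family of spaces $T$ has an $\bF_p$-section over $Z^{(b)}$, then
the extended power $(T^p)_{hC_p}$ has an $\bF_p$-section over $Z^{(pb)}$.
\end{lemma}

\begin{proof}
We may assume $Z=Z^{(pb)}$. Put $M=\bF_p[T]$ and $I=\tau_{\geq b}M$. The given section
determines a section of $\tau_{<b}M$ over $Z^{(b)}$. It extends over $Z$, since the
obstructions lie in the groups $H^{j+1}(Z,Z^{(b)};\pi_jM)$ with $j<b$, which vanish.
Pulling back $M\to\tau_{<b}M$ along the resulting map $\bF_p\to\tau_{<b}M$ gives a
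cofibre sequence of families
\[
I\lra L\lra\bF_p
\]
and a map $L\to M$. As $b\geq1$ the augmentation of $M$ factors through $\tau_{<b}M$,
so $L\to M$ is a map over $\bF_p$.

The two-step filtration of $L$ induces a $C_p$-equivariant filtration of
$L^{\otimes p}$. Its $j$th graded piece is the sum of the $I^{\otimes U}$ over the
$j$-element subsets $U\subset C_p$. For $0<j<p$ the group $C_p$ permutes these subsets
freely. Thus in the equivariant cofibre sequence
\[
D\lra L^{\otimes p}/I^{\otimes p}\lra\bF_p\xrightarrow{\ \partial\ }\Sigma D
\]
the term $D$ is a finite extension of objects induced from the trivial group. The norm
map $\mathrm{Nm}\colon D_{hC_p}\to D^{hC_p}$ is therefore an equivalence of families.

Let $e$ be the constant section of $(\bF_p)_{hC_p}$ given by $1\in H_0(C_p;\bF_p)$.
Its norm is the constant section given by $p=0\in H^0(C_p;\bF_p)$. Hence
$\mathrm{Nm}(\partial e)=\partial\,\mathrm{Nm}(e)=0$, and so $\partial e=0$. It follows
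that $e$ lifts to a section of $(L^{\otimes p}/I^{\otimes p})_{hC_p}$.

The obstruction to lifting further, to $(L^{\otimes p})_{hC_p}$, lies in
$\pi_{-1}\Gamma(Z;(I^{\otimes p})_{hC_p})$. This group vanishes by \eqref{eq:conn},
because $(I^{\otimes p})_{hC_p}$ is $pb$-connective. The image of such a lift in
$(M^{\otimes p})_{hC_p}=\bF_p[(T^p)_{hC_p}]$ has augmentation $1$.
\end{proof}

\begin{lemma}\label{lem:bock}
Let $s\geq1$. If $Q_k$ has a $\bZ/p^s$-section over $Z$, then $Q_{pk}$ has a
$\bZ/p^{s+1}$-section over $Z$.
\end{lemma}

\begin{proof}
Represent $\bigoplus_l\Gamma(Z;\bZ[Q_l])$ by a complex $C=\bigoplus_lC(l)$ of free
abelian groups. The sum on $Q(F_+)$ is represented by chain maps
$C(l)\otimes C(l')\to C(l+l')$, associative and commutative up to chain homotopy.
Since $\Gamma$ is exact, $C(l)/m$ represents $\Gamma(Z;\bZ/m[Q_l])$.

The given section is represented by a $0$-chain $y\in C(k)$ with $dy=p^sz$. Here $z$
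is a cycle, and $y$ is a cycle mod $p$. Choose a bracketing of $y^p$. By the Leibniz
rule $d(y^p)=p^sz'$, where $z'$ is a sum of $p$ products, each having one factor $z$
and $p-1$ factors $y$. Modulo $p$ these products are homologous cycles, so
$z'=du+pu'$ for some $u,u'\in C(pk)$. Then $y^p-p^su$ is a cycle modulo $p^{s+1}$. Its
augmentation is congruent to $1$ modulo $p^s$, so is a unit in $H^0(Z;\bZ/p^{s+1})$.
Dividing by this unit gives the required section.
\end{proof}

\begin{proposition}\label{prop:section}
Suppose that the fibres of $F$ are $(c-1)$-connected, with $c\geq1$. Then every $Q_k$
has an actual section over $Z^{(c)}$. If $p^{r+s-1}$ divides $k$, where $r\geq0$ and
$s\geq1$, then $Q_k$ has a $\bZ/p^s$-section over $Z^{(cp^r)}$.
\end{proposition}

\begin{proof}
By obstruction theory $F$ has a section over $Z^{(c)}$. Hence so does $Q_1$, and so
does every $Q_k$. The $E_\infty$-structure provides maps of families
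$(Q_l^p)_{hC_p}\to Q_{pl}$. Applying Lemma~\ref{lem:frob} $r$ times, we obtain an
$\bF_p$-section of $Q_{p^r}$ over $Z^{(cp^r)}$. Applying Lemma~\ref{lem:bock} $s-1$
times over this skeleton, we obtain a $\bZ/p^s$-section of $Q_{p^{r+s-1}}$. The
subgroup property finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translate}]
Regard $G$-spaces as families over $Z=BG$. Let $T$ and $T'$ be the unions of the
components of $\Omega^\infty E$ in the $\pi_0G$-orbits of $x$ and $x+ka$, so that
$\int T=X_x$ and $\int T'=X_{x+ka}$. The given map extends to an equivariant infinite
loop map $Q(F_+)\to\Omega^\infty E$, which sends $Q_k$ to the component $ka$. The
class $a$ is invariant because $F$ is connected. Addition therefore gives a map
$Q_k\times T\to T'$ as in Lemma~\ref{lem:translate}. Now apply
Proposition~\ref{prop:section}, with $R=\bZ/p^s$ for the first claim and $R=\bZ$ for
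the second.
\end{proof}

\begin{remark}
Cup products can be preserved at the cost of a longer period. Let $R=\bZ/p^s$ and
$i\geq1$, and let $\sigma$ be an $R$-section of $Q_k$ over $Z^{(i+1)}$. In the ring
$\bigoplus_l\pi_0\Gamma(Z^{(i)};R[Q_l\times Q_l])$, a homogeneous element of
augmentation zero vanishes on $Z^{(0)}$, so its $(i+1)$st power is zero. Hence
$\sigma\otimes\sigma$ is a unit, and the diagonal satisfies
$\Delta\sigma=(\sigma\otimes\sigma)(1+\nu)$ with $\nu^{i+1}=0$. For
$b=p^{s+\lfloor\log_pi\rfloor}$ we have $(1+\nu)^b=1$, so
$\Delta(\sigma^b)=\sigma^b\otimes\sigma^b$ over $Z^{(i)}$. The isomorphisms defined by
$\sigma^b$ are thus multiplicative in degrees $\leq i$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We use the notation of Section~\ref{sec:main}, and a different base. By (B), the
classes $[W,\rho]$ and $[W',\rho']$ lie over the same path component $Z$ of
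$(\Omega^\infty\Sigma MT\oT)\hq G$. Let $F$ be the family $\oB$ pulled back along
$Z\to BG$. By (A), the map
\[
(\Omega^\infty MT\Theta)\hq G\lra(\Omega^\infty\Sigma MT\oT)\hq G
\]
restricts over $Z$ to a family of torsors for $Q(F_+)$. The Euler characteristic
splits this family into families $T_j$ with connected fibres, and the action gives
maps $Q_l\times T_j\to T_{j+2l}$ as in Lemma~\ref{lem:translate}. The total spaces
$\int T_\chi$ and $\int T_{\chi'}$ are the two components in (C). It therefore
suffices to find an $R$-section of $Q_k$ over $Z^{(i+1)}$, for $k=(\chi'-\chi)/2$ and
a ring $R$ over which $A$ is a module.

Over $Z$ the family $\Sigma MT\oT$ has a tautological section. Let $MT\Lambda$ be
defined in the same way as $MT\oT$. By the Thom isomorphism, the class $\kappa$
defining $\mu$ is a map $\Sigma MT\Lambda\to H\bZ$. Together with the Thom diagonal it
gives
\[
\Sigma MT\oT\lra\oB_+\wedge\Sigma MT\Lambda\lra\oB_+\wedge H\bZ,
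\]
which is $G$-equivariant since $G$ acts over $\Lambda$. The image of the tautological
section is a section $\sigma$ of $\bZ[F]$. Its augmentation is constant on the
connected space $Z$, and evaluating at $[W,\rho]$ shows that it is $\mu$.

In case (i), $\sigma/\mu$ gives a $\bZ[1/\mu]$-section of $Q_1$, and hence of every
$Q_k$.

In case (ii), let $P$ be the cofibre of $\bS\to H\bZ$. The homotopy groups of
$\tau_{\leq i+1}P$ are $\pi_1(\bS),\dots,\pi_i(\bS)$, so $e_i$ annihilates its
identity map. By \eqref{eq:conn} the map
\[
\pi_0\Gamma(Z^{(i+1)};F_+\wedge P)\lra
\pi_0\Gamma(Z^{(i+1)};F_+\wedge\tau_{\leq i+1}P)
\]
is injective, so $e_i$ annihilates its domain. Thus over $Z^{(i+1)}$ the section
$e_i\sigma$ lifts to $\Sigma^\infty F_+$. Such a lift is an actual section of
$Q_{\mu e_i}$, and $k$ is a multiple of $\mu e_i$.
\end{proof}

\section{Examples}

This section proves Theorem~\ref{thm:sharp}. Fix $n\geq3$, a prime $p$, and integers
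$r\geq0$ and $s\geq1$. Put
\[
R=\bZ/p^s,\qquad q=2p^r,\qquad G=(\bZ/p^{r+s})^{q+1}.
\]
Let $F$ be the $2$-skeleton of the bar construction $EG$. It is a finite,
simply-connected simplicial set with a free $G$-action. We take
\[
\Lambda=\GL_{2n+1}(\bR)\times|F|/G,
\]
with $\GL_{2n+1}(\bR)$ acting on the first factor. A $\Lambda$-structure is then a
trivialisation of $\varepsilon^1\oplus TW$ together with a map to $|F|/G$.

Embed a finite $2$-complex homotopy equivalent to $F$ in $\bR^{2n+1}$. Let $V$ be a
smooth regular neighbourhood of it, and put $W=\partial V$. The framing of $V$ and the
map $V\simeq|F|\to|F|/G$ give $W$ a $\Lambda$-structure. By general position $W\to V$
is $(2n-2)$-connected, so it is $n$-connected and $W$ is simply-connected. As
$|F|\to|F|/G$ is a universal covering, in Section~\ref{sec:main} we have
$\oT\simeq\GL_{2n+1}(\bR)\times|F|$ and $\oB\simeq F$. The monoid called $G$ there is
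equivalent to the group of deck transformations, which is our present $G$.

The manifold $W_g$ bounds a $\oT$-manifold, namely the boundary connected sum of $V$
with $g$ copies of $S^n\times D^{n+1}$. So by (A) its class in $\pi_0MT\Theta$ is
$ka$, with
\[
k=\chi(W_g)/2=\chi(F)+(-1)^ng.
\]
Let $T_k\subset\Omega^\infty MT\Theta$ be the component of $ka$, and put
$X_k=T_k\hq G$. By (C), $\cM^\Lambda(W_g)$ has the homology of $X_k$ in any given
range of degrees once $g$ is large.

The sphere bundle in (A) is now $S^{2n}\times F\to F$, so
\[
MT\Theta\simeq(S^{2n})^{-TS^{2n}}\wedge F_+,
\]
with $G$ acting only on $F$. This is a finite spectrum, so the homology groups of
$X_k$ are finitely generated. The map $\iota$ is obtained by smashing $F_+$ with the
Spanier--Whitehead dual of $S^{2n}_+\to S^0$, so a point of $S^{2n}$ gives an
equivariant retraction of $\iota$. Following it by the Hurewicz map, we obtain a
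$G$-map
\begin{equation}\label{eq:lin}
T_k\lra\bZ_kF.
\end{equation}
Here $\bZ_kF$ is the part of the free simplicial abelian group on $F$ consisting of
the elements with coefficient sum $k$.

\begin{lemma}\label{lem:nolift}
If $v_p(k)=r+s-1$, then $H_{q+1}(X_k;R)\to H_{q+1}(BG;R)$ is not surjective.
\end{lemma}

\begin{proof}
Let $\omega\in H^{q+1}(BG;R)$ be the cup product of the $q+1$ coordinate homomorphisms
$G\to R$. Let $z\in H_{q+1}(BG;R)$ be the image of the fundamental class of the torus
$B\bZ^{q+1}$ under the reduction map $\bZ^{q+1}\to G$. Then
$\langle\omega,z\rangle=\pm1$. We will show that $z$ does not lift to $X_k$.

Put $J=p^r$ and consider the symmetric power $\SP^JF=F^J/\Sigma_J$, a simplicial set
of dimension at most $2J=q$. Its simplices are $J$-element multisets of simplices of
$F$. As $G$ acts freely on $F$, the stabiliser of such a multiset has order dividing
$J$, and so lies in $p^sG$. Thus $G/p^sG$ acts freely on $(\SP^JF)/p^sG$, and the map
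$\SP^JF\hq G\to B(G/p^sG)$ factors up to homotopy through $(\SP^JF)/G$. The latter has
dimension at most $q$, and $\omega$ is pulled back from $B(G/p^sG)$. Hence $\omega$
vanishes on $\SP^JF\hq G$.

We now use a version of Dold's transfer for symmetric powers \cite{Dold}. To an
$l$-simplex $\sum_fn_ff$ of $\bZ_kF$ assign the coefficient of $t^J$ in the power
series
\[
\prod_f(1+tf)^{n_f},
\]
where the $l$-simplices $f$ of $F$ are treated as commuting variables. This
coefficient is a homogeneous polynomial of degree $J$, that is, an integral combination
of $l$-simplices of $\SP^JF$. Setting every $f=1$ shows that its coefficient sum is
$\binom kJ$. The assignment commutes with the simplicial operators and with $G$.
Extending it linearly gives an equivariant chain map
$C_*(\bZ_kF;R)\to C_*(\SP^JF;R)$, which covers multiplication by $\binom kJ$ on $R$
under the augmentations. Composing with \eqref{eq:lin} and taking homotopy orbits gives
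a homomorphism
\[
H_*(X_k;R)\lra H_*(\SP^JF\hq G;R)
\]
covering multiplication by $\binom kJ$ on $H_*(BG;R)$.

If $z$ lifted to $X_k$, then $\binom kJz$ would lift to $\SP^JF\hq G$. Pairing with
$\omega$ would give $\binom kJ=0\in R$. However,
\[
\binom kJ=\frac k{p^r}\prod_{j=1}^{p^r-1}\frac{k-j}j,
\]
and each factor $(k-j)/j$ is a $p$-adic unit because $v_p(j)<r\leq v_p(k)$. So
$\binom kJ$ has valuation $s-1$, and is non-zero in $R$.
\end{proof}

\begin{proposition}\label{prop:orders}
If $v_p(k)=r+s-1<v_p(k')$, then $|H_q(X_k;R)|<|H_q(X_{k'};R)|$.
\end{proposition}

\begin{proof}
Work with families over $Z=BG$. Let $M_l$ be the fibre of the augmentation
$R[T_l]\to R$, which is $1$-connective as $T_l$ is connected. There is an exact
sequence of finite groups
\[
H_{q+1}(X_l;R)\xrightarrow{\phi_l}H_{q+1}(Z;R)\to H_q(Z;M_l)\to H_q(X_l;R)
\xrightarrow{\psi_l}H_q(Z;R).
\]
By Proposition~\ref{prop:section} with $c=2$, the families $Q_k$, $Q_{k'}$ and
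$Q_{k'-k}$ have $R$-sections over $Z^{(q)}$. Moreover $Q_{k'}$ has one over
$Z^{(pq)}\supset Z^{(q+1)}$. Pushing these forward along the maps $Q_l\to T_l$ induced
by $\iota$, we see that $\psi_k$, $\psi_{k'}$ and $\phi_{k'}$ are surjective.

By Lemma~\ref{lem:translate}, the $R$-section of $Q_{k'-k}$ gives an equivalence
$M_k\simeq M_{k'}$ over $Z^{(q)}$. Since $M_l$ is $1$-connective, $H_j(Z,Z^{(q)};M_l)$
vanishes for $j\leq q+1$, and so $H_q(Z^{(q)};M_l)\cong H_q(Z;M_l)$. Therefore
$H_q(Z;M_k)\cong H_q(Z;M_{k'})$. Counting elements in the two exact sequences gives
\[
|H_q(X_{k'};R)|=|H_q(X_k;R)|\cdot|\operatorname{coker}\phi_k|,
\]
and the last factor exceeds $1$ by Lemma~\ref{lem:nolift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $w=v-v_p(2)$ and $w'=v'-v_p(2)$, so that $0\leq w<w'$ and
$w<s+\lfloor\log_p(i/2)\rfloor$. We first find an example in which the homology groups
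with coefficients in $A=\bZ/p^s$ differ in some degree $\leq i$. Let $v_p(k)=w$ and
$v_p(k')=w'$.

If $w\geq s-1$, use the construction above with $r=w-s+1$. Then $q=2p^r\leq i$, and
Proposition~\ref{prop:orders} gives $H_q(X_k;A)\not\cong H_q(X_{k'};A)$.

If $w<s-1$, use the construction with $(0,w+1)$ in place of $(r,s)$. Then $X_k$ and
$X_{k'}$ have non-isomorphic $H_2(-;\bZ/p^{w+1})$. They have isomorphic $H_1(-;\bZ)$,
by the last sentence of Theorem~\ref{thm:translate}. By the universal coefficient
theorem they have non-isomorphic $H_2(-;\bZ)/p^{w+1}$, and hence non-isomorphic
$H_2(-;\bZ)/p^s$. Using it again, together with cancellation for finite abelian groups,
we get $H_2(X_k;A)\not\cong H_2(X_{k'};A)$.

The finite groups $H^j(X_l;A)$ and $H_j(X_l;A)$ are dual to each other, and so are
isomorphic. As $\chi(W_g)/2$ takes all sufficiently large values of sign $(-1)^n$, we
may choose $g$ and $g'$ in the stable range for degree $i$ such that $\chi(W_g)$ and
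$\chi(W_{g'})$ have valuations $v$ and $v'$. There is then a largest $j\leq i$ with
\[
H^j(\cM^\Lambda(W_g);A)\not\cong H^j(\cM^\Lambda(W_{g'});A).
\]

It remains to move this discrepancy to degree $i$. Replace $\Lambda$ by
$\Lambda\times(S^1)^{i-j}$, with trivial action on the torus, and equip $W$ with a
constant map to the torus. For a simply-connected manifold, the inclusion of the
constant maps into all maps to a torus is an equivalence, and is equivariant for
diffeomorphisms. So each moduli space is multiplied by $(S^1)^{i-j}$. For any space $X$,
\[
H^i(X\times(S^1)^{i-j};A)\cong
\bigoplus_{h=j}^iH^h(X;A)^{\oplus\binom{i-j}{i-h}}.
\]
For our two moduli spaces the summands with $h>j$ are isomorphic, while the single
summands with $h=j$ are not. By cancellation the groups $H^i$ are not isomorphic.
Finally, Theorem~\ref{thm:main} shows that the same holds for all large $g$ and $g'$
with the prescribed valuations.
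\end{proof}

\begin{remark}
The isomorphisms of \cite{GRW} are induced by zig-zags of maps of spaces which are
homology equivalences in a range. This is impossible for those of
Theorem~\ref{thm:main} in general. Take $(r,s)=(0,2)$ in the construction above, and
let $v_p(k)=1$ and $v_p(k')=2$. By Theorem~\ref{thm:translate}, $X_k$ and $X_{k'}$ have
isomorphic $\bF_p$-homology in degrees $\leq3$. A zig-zag of maps inducing such
isomorphisms would also induce an isomorphism on $H_2(-;\bZ/p^2)$, contradicting
Proposition~\ref{prop:orders}.
\end{remark}

\begin{thebibliography}{GRW20}

\bibitem[CP15]{CP} F.~Cantero and M.~Palmer, \emph{On homological stability for
configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015).

\bibitem[Dol62]{Dold} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes},
Ann. of Math. (2) \textbf{75} (1962).

\bibitem[GRW17]{GRWII} S.~Galatius and O.~Randal-Williams, \emph{Homological stability
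for moduli spaces of high dimensional manifolds. II}, Ann. of Math. (2) \textbf{186}
(2017).

\bibitem[GRW20]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Operations on stable
moduli spaces}, Res. Math. Sci. \textbf{7} (2020).

\bibitem[Gu\`e25]{Gues} N.~Gu\`es, \emph{Periodicity in the homology of moduli spaces
of disconnected submanifolds}, arXiv:2512.11637.

\bibitem[Har85]{Harer} J.~Harer, \emph{Stability of the homology of the mapping class
groups of orientable surfaces}, Ann. of Math. (2) \textbf{121} (1985).

\bibitem[Kra21]{Krannich} M.~Krannich, \emph{On characteristic classes of exotic
manifold bundles}, Math. Ann. \textbf{379} (2021).

\bibitem[KM16]{KM} A.~Kupers and J.~Miller, \emph{Sharper periodicity and stabilization
maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc.
\textbf{144} (2016).

\bibitem[Nag15]{Nagpal} R.~Nagpal, \emph{FI-modules and the cohomology of modular
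representations of symmetric groups}, arXiv:1505.04294.

\bibitem[NaS18]{NS} R.~Nagpal and A.~Snowden, \emph{Periodicity in the cohomology of
symmetric groups via divided powers}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018).

\bibitem[NiS18]{NikSch} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic
homology}, Acta Math. \textbf{221} (2018).

\end{thebibliography}

\end{document}
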